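# Optimal decay for non-divergence parabolic equations in arbitrary space-time sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t-\operatorname{tr}(AD^2u)+b\cdot\nabla u\le f$, with $A\ge c_0I$ and $|b|\le M$, in an open space-time set whose section at time $t$ has diameter at most $D(t)$, where $D$ is nondecreasing. We prove a decay estimate with rate $\lambda_*(D(t))$, where $\lambda_*$ is an explicit Robin eigenvalue, and show that this rate is optimal. No upper bound on $A$ and no regularity of the set are needed. For $M>0$, all solutions of all such homogeneous Dirichlet problems tend to zero if and only if $\int^\infty D^{n-1}e^{-MD/(2c_0)}dt=\infty$. This sharpens the main theorems of Hoang and Ibragimov.

## 1. Introduction

### 1.1 Setting

Let $Q\subset\mathbb R^n\times(0,\infty)$ be open, with $Q\cap\{t<T\}$ bounded for every $T$. Put $\Omega_t=\{x:(x,t)\in Q\}$.

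As in [HI], the *upper base* of $Q$ consists of the points $(x,t)$ such that, for some $h>0$, the cylinder $B_h(x)\times(t-h,t)$ lies in $Q$ and $B_h(x)\times(t,t+h)$ does not meet $Q$. Let $\widetilde Q$ be the union of $Q$ and its upper base. The parabolic boundary is $\Gamma=\overline Q\setminus\widetilde Q$. We consider
$$Lu=u_t-\operatorname{tr}(AD^2u)+b\cdot\nabla u,\qquad A=A^{\mathsf T}\ge c_0I,\quad |b|\le M, \tag{1}$$
where $c_0>0$, $M\ge0$, and $A,b$ are otherwise arbitrary functions on $\widetilde Q$. Throughout, $u\in C(\overline Q)\cap C^{2,1}(\widetilde Q)$, with left time derivatives on the upper base, and
$$m(t)=\max\{u^+(x,t):(x,t)\in\overline Q\},\qquad \max\emptyset=0.$$

### 1.2 Known results

Cheremnykh [C] obtained decay estimates by an explicit barrier, under restrictions on the coefficients and on the shape of $Q$. For the heat equation energy methods are available; see Allwright [A] for periodic domains and Liu [Li] for expanding intervals.

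The best results I know for (1) in general sets are those of Hoang and Ibragimov [HI, Theorems 5.2, 5.8, 5.12, 5.15, 6.3, 6.5]. They make three further assumptions:

- an upper bound $\operatorname{tr}A\le M_1$;
- a geometric condition on $Q$ (their Assumption 3.7);
- a bound $D(t)$ on the diameter of the *union* of the sections over a time window ending at $t$, which limits the motion of the set.

They treat particular functions $D$. Their main rates are tabulated in §1.4.

### 1.3 New results

For $\lambda>0$ let $\varphi_\lambda$ solve
$$c_0\Big(\varphi''+\frac{n-1}{r}\varphi'\Big)-M\varphi'+\lambda\varphi=0,\qquad \varphi(0)=1,\quad\varphi'(0)=0.$$
Let $r_\lambda$ be its first zero, and set
$$d(\lambda)=\min_{0<r<r_\lambda}\Big(2r+\frac{\varphi_\lambda(r)}{|\varphi_\lambda'(r)|}\Big).$$
Lemma 2 shows that $\lambda\mapsto d(\lambda)$ is a decreasing homeomorphism of $(0,\infty)$. **Let $\lambda_*$ be its inverse.** Equivalently, $\lambda_*(d)$ is the minimum, over $2\rho+\ell=d$, of the principal eigenvalue of $-c_0\Delta+M\frac{x}{|x|}\cdot\nabla$ in $B_\rho$ with the Robin condition $\varphi+\ell\,\partial_r\varphi=0$.

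For $M=0$,
$$\lambda_*(d)=\frac{c_0\kappa_n^2}{d^2},\qquad \kappa_n=\min_{0<s<j}\Big(2s+\frac{J_{n/2-1}(s)}{J_{n/2}(s)}\Big),\qquad\kappa_1=1+\frac\pi2,$$
where $j$ is the first positive zero of the Bessel function $J_{n/2-1}$. For $M>0$, Lemma 3 gives
$$\lambda_*(d)\sim\frac{\sqrt e}{2\,(n-1)!}\,\frac{M^2}{c_0}\Big(\frac{Md}{2c_0}\Big)^{n-1}e^{-Md/(2c_0)}\qquad(d\to\infty). \tag{2}$$

Let $D:[0,\infty)\to(0,\infty)$ be nondecreasing, and write
$$\Lambda(s,t)=\int_s^t\lambda_*(D(\tau))\,d\tau .$$
Constants denoted $C_n$ depend only on $n$.

**Theorem 1 (decay).** Let $0\le s<T$. Let $f\ge0$ be continuous on $[s,T]$ and let $g\ge0$ be a constant. Suppose that, for $s<t\le T$,
$$\operatorname{diam}\Omega_t\le D(t),\qquad Lu\le f(t)\ \text{ in }\widetilde Q,\qquad u\le g\ \text{ on }\Gamma.$$
Then
$$m(T)\le g+C_n\Big(m(s)\,e^{-\Lambda(s,T)}+\int_s^Te^{-\Lambda(t,T)}f(t)\,dt\Big). \tag{3}$$

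None of the three extra assumptions of [HI] is needed. Applying (3) to $\pm u$ gives estimates for $|u|$.

**Theorem 2 (the rate is optimal).** Let $D$ be continuous. There exist a set $Q$ with smooth lateral boundary and $\operatorname{diam}\Omega_t\le D(t)$, smooth coefficients satisfying (1), and a positive solution of $Lu=0$ vanishing on $\Gamma\cap\{t>0\}$, such that for some $c>0$,
$$m(0)=1,\qquad m(t)\ge c\,\lambda_*(D(t))^{C_n}e^{-\Lambda(0,t)}\quad(t\ge0).$$
If $D\equiv d$ and $\mu>\lambda_*(d)$, one can instead obtain $m(t)\ge e^{-\mu t}$ with $Q,A,b$ periodic in time. In that case $A$ is bounded.

So $\lambda_*(d)$ cannot be increased for any $n,c_0,M,d$. For example, let $n=1$ and $M=0$. At each frozen time the principal Dirichlet eigenvalue is at least $c_0\pi^2/d^2$. The optimal decay rate is nevertheless the smaller number $c_0(1+\pi/2)^2/d^2$.

The examples of Theorem 2 use large $A$, and I do not determine the best constant under a prescribed upper bound on $A$. The next theorem shows that, for $M>0$, all three extra assumptions together can improve the exponent by at most a dimensional factor.

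**Theorem 3 (expanding balls).** Let $M>0$ and $D(t)\to\infty$. There exist a smooth nondecreasing $R$ with $0<2R\le D$, a smooth $b(x)$ with $|b|\le M$, and a positive solution of
$$u_t-c_0\Delta u+b\cdot\nabla u=0\ \text{ in }\{|x|<R(t)\},\qquad u=0\ \text{ on }\{|x|=R(t)\},$$
such that $m(t)\ge c\,e^{-C_n\Lambda(0,t)}$ for some $c>0$ and all $t\ge0$.

### 1.4 Consequences

**Corollary (integral test).** Let $M>0$. The following are equivalent.

1. For every $Q$ with $\operatorname{diam}\Omega_t\le D(t)$ and every operator (1), every solution of $Lu=0$ vanishing on $\Gamma\cap\{t>0\}$ tends to zero uniformly as $t\to\infty$.
2. $\displaystyle\int_0^\infty D(t)^{n-1}e^{-MD(t)/(2c_0)}\,dt=\infty$.

The equivalence remains true if statement 1 is restricted to $A=c_0I$ and smoothly expanding balls.

*Proof.* By (2), statement 2 means $\Lambda(0,\infty)=\infty$. If it holds, apply Theorem 1 to $\pm u$. If it fails, then $D\to\infty$ and Theorem 3 gives a solution that does not tend to zero. ∎

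For instance, $D(t)=\frac{2c_0}{M}(\ln t+a\ln\ln t)$ for large $t$ forces decay exactly when $a\le n$.

The table compares the bounds on $m(t)$ for large $t$ when $f=g=0$. Here $\alpha=KM/(2c_0)$, and $K',K''$ are the thresholds of [HI, Theorem 5.12]. In particular $K''=c_0/(2\ln4\,(M_1+M+1))$. In the last row their time window has length $\delta t^z$, with $0<z<1$.

| Drift | $D(t)$ | [HI] | Theorem 1 |
|---|---|---|---|
| $M=0$ | $Kt^p$, $0\le p<\frac12$ | $e^{-\nu t^{1-2p}}$, some $\nu>0$ | $\nu=\dfrac{c_0\kappa_n^2}{(1-2p)K^2}$ |
| $M=0$ | $K\sqrt t$ | $t^{-\theta}$, $\theta\ge c\ln\frac1K$ for small $K$ | $\theta=c_0\kappa_n^2/K^2$ |
| $M=0$ | $\sqrt t/(\ln t)^a$, $a>0$ | $e^{-c\ln t\,\ln\ln t}$ | $e^{-c(\ln t)^{1+2a}}$ |
| $M>0$ | $K\sqrt{\ln t}$ | $\exp(-ct^{1-(K/K')^2})$ for $K<K'$ | $\exp(-t^{1-o(1)})$ for all $K$ |
| $M>0$ | $K\ln t$ | $\exp(-ct^{1-z-K/K''})$ for $K<(1-z)K''$ | $\exp(-ct^{1-\alpha}(\ln t)^{n-1})$ for $\alpha<1$; $\exp(-c(\ln t)^n)$ for $\alpha=1$ |

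In every row, Theorem 2 shows that the bound $e^{-\Lambda(0,t)}$ is attained up to a factor $t^{C_n}$. For $\alpha>1$ decay fails in general.

For inhomogeneous problems with $\Lambda(0,\infty)=\infty$, estimate (3) and the inequality $\int_s^T\lambda_*(D(t))e^{-\Lambda(t,T)}dt\le1$ give
$$\limsup_{t\to\infty}m(t)\le\limsup_{(x,t)\in\Gamma,\ t\to\infty}u^+(x,t)+C_n\limsup_{t\to\infty}\frac{f(t)}{\lambda_*(D(t))}.$$
Unlike Cases 2 and 3 of [HI, Theorem 6.5], this puts no growing weight on the boundary data and requires no monotonicity of the data.

### 1.5 Method

We bound the product $u^+(x,t)u^+(y,t)$ by a *concave* function of $x-y$. Translation invariance makes the position of $\Omega_t$ irrelevant. Concavity forces $D^2u\le0$ at both contact points, so only the lower bound on $A$ is used.

Two-point maximum principles are a known tool; see Korevaar [K] and Andrews–Clutterbuck [AC]. The product is related to the Minkowski convolutions of Ishige–Liu–Salani [ILS]. The extremal role of the drift $Mx/|x|$ is known for stationary divergence-form problems from Hamel–Nadirashvili–Russ [HNR]. No result of these papers is used below.

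By rescaling time, **we assume $c_0=1$ from now on.**

## 2. The profile

Fix $\lambda>0$ and write $\varphi=\varphi_\lambda$. It is given by a power series that is entire in $(r,\lambda)$. Put
$$p(r)=r^{n-1}e^{-Mr},\qquad \beta(r)=M-\frac{n-1}r,\qquad q=-\frac{\varphi'}{\varphi}.$$
On $(0,r_\lambda)$ we have
$$-p\varphi'=\lambda\int_0^rp\varphi,\qquad q'=\lambda+q^2+\beta q,\qquad q\ge\frac{\lambda r}n. \tag{4}$$
The last inequality follows from the first identity because $e^{-Mr}\varphi$ decreases. If $r_\lambda$ were infinite, (4) would give $q'\ge q^2/2$ for large $r$, forcing blow-up. Hence $r_\lambda<\infty$.

The function $(\varphi^2)''$ is negative at $0$ and positive at $r_\lambda$. Let $\rho=\rho_\lambda\in(0,r_\lambda)$ be its first zero. Since $(\varphi^2)''=2\varphi^2(2q^2-q')$,
$$q'>2q^2\ \text{ on }(0,\rho),\qquad q'(\rho)=2q(\rho)^2. \tag{5}$$

Let $h(r)=2r+1/q(r)$, with the convention $1/q=0$ for $r\ge r_\lambda$. By (5), $h$ decreases on $(0,\rho]$. Set
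$$q_0=q(\rho),\qquad\omega=q_0^2,\qquad\Phi_0=\varphi(\rho)^2,\qquad d=h(\rho).$$
Continue $\varphi^2$ past $\rho$ by its tangent line:
$$\Phi(r)=\Phi_\lambda(r)=\begin{cases}\varphi(r)^2,&0\le r\le\rho,\\ \Phi_0\big(1-2q_0(r-\rho)\big),&\rho\le r\le d/2.\end{cases}$$
Then $\Phi$ is $C^2$, concave and decreasing, with $\Phi(0)=1$, $\Phi'(0)=0$ and $\Phi(d/2)=0$. We identify it with the concave $C^2$ function $\Phi(|z|)$ on $\overline B_{d/2}\subset\mathbb R^n$.

For positive $Y$ define
$$\mathcal N[Y]=\Delta Y+M|\nabla Y|-\frac{|\nabla Y|^2}{2Y}=2\sqrt Y\big(\Delta\sqrt Y+M|\nabla\sqrt Y|\big).$$
This operator is positively homogeneous of degree one.

**Lemma 1.** Let $\varepsilon\ge0$ and $Y=\Phi+\varepsilon$. For $r<d/2$,
$$\mathcal N[Y]\le-2\lambda Y+2(\lambda+\omega)\varepsilon-2\omega\frac{(\Phi_0-Y)^2}{Y}\mathbf 1_{\{r>\rho\}}.$$

*Proof.* For $r\le\rho$ we have $\mathcal N[\Phi]=-2\lambda\Phi$ and $q\le q_0$. Hence
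$$\mathcal N[Y]=-2\lambda\Phi+2q^2\varepsilon\,\Phi/Y\le-2\lambda Y+2(\lambda+\omega)\varepsilon.$$

Now let $r>\rho$. By (5), the function $q'-2q^2=\lambda-q^2+\beta q$ vanishes at $\rho$ and has nonpositive derivative there. This gives
$$q_0\beta(\rho)=\omega-\lambda,\qquad \beta'(\rho)\le2q_0\big(2q_0-\beta(\rho)\big)=2(\omega+\lambda).$$
Since $\beta$ is concave and $2q_0\Phi_0(r-\rho)=\Phi_0-\Phi$,
$$\mathcal N[Y]=2q_0\Phi_0\beta(r)-\frac{2\omega\Phi_0^2}Y\le2\Phi_0(\omega-\lambda)+2(\omega+\lambda)(\Phi_0-\Phi)-\frac{2\omega\Phi_0^2}Y.$$
Substituting $\Phi=Y-\varepsilon$ gives the claim. ∎

**Lemma 2.**

(a) $d=\min h=d(\lambda)$. Moreover $\lambda d^2\le8n$ and $\lambda\le8n\omega$.

(b) The map $\lambda\mapsto d(\lambda)$ is a decreasing homeomorphism of $(0,\infty)$.

(c) If $\lambda'\le\lambda$, then $\Phi_\lambda\le\Phi_{\lambda'}$ on $[0,d(\lambda)/2]$.

*Proof.* (a) On $[\rho,d/2)$ put $\tilde q=-\Phi'/(2\Phi)=1/(d-2r)$. Lemma 1 with $\varepsilon=0$ gives $\tilde q'\ge\lambda+\tilde q^2+\beta\tilde q$, and $\tilde q(\rho)=q(\rho)$. By ODE comparison, $q$ is finite and $q\le\tilde q$ on this interval. Thus $h\ge d$ there. For $r\ge d/2$ we have $h\ge2r\ge d$. So $d=\min h$.

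By (4), $h(r)\le2r+n/(\lambda r)$ for all $r>0$. Minimizing gives $\lambda d^2\le8n$. Since $1/q_0<d$, we get $\lambda\le8n\omega$.

(b) Let $q_i$ correspond to $(\lambda_i,M_i)$, where $\lambda_2\ge\lambda_1$ and $M_2\ge M_1$. The difference $w=q_2-q_1$ satisfies $w(0)=0$ and
$$w'=(\lambda_2-\lambda_1)+(M_2-M_1)q_2+\Big(q_1+q_2+M_1-\frac{n-1}r\Big)w.$$
An integrating factor shows that $w\ge0$ while both $q_i$ are finite, with strict inequality if $\lambda_2>\lambda_1$. Hence $h$ and $d$ are nonincreasing in both parameters, and $d$ is strictly decreasing in $\lambda$.

For $\sigma\ge1$, scaling gives
$$\sigma^{-1}d(\lambda,M)=d(\sigma^2\lambda,\sigma M)\le d(\sigma^2\lambda,M)\le d(\lambda,M).$$
This proves continuity. By (a), $d\to0$ as $\lambda\to\infty$. As $\lambda\to0$, $q\to0$ uniformly on bounded intervals, so $d\to\infty$.

(c) By (a), $2\Phi/|\Phi'|=\min_{(0,r]}h-2r$ for $0<r<d/2$. The right side is nonincreasing in $\lambda$. Integrate $(\ln\Phi)'$ from $0$. ∎

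**Lemma 3.** Formula (2) holds. There is $\gamma_n\in(0,1)$, depending only on $n$, such that $\Phi_0\ge\gamma_n$ for all $\lambda>0$ and $M\ge0$.

*Proof.* For (2), scale to $M=1$ and let $\lambda\to0$. Define $\Psi$ by $\Psi(0)=0$ and
$$\Psi'(r)=\frac1{p(r)}\int_0^rp=r\int_0^1s^{n-1}e^{r(1-s)}ds.$$
Then $\Psi''>0$ on $[0,\infty)$, and $\Psi\sim\Psi'\sim(n-1)!\,r^{1-n}e^r$ as $r\to\infty$.

On bounded intervals, $\varphi=1-\lambda\Psi+O(\lambda^2)$ in $C^2$. So $(\varphi^2)''<0$ there for small $\lambda$, and therefore $\rho\to\infty$. The equation $q_0^2=\lambda+\beta(\rho)q_0$ and $q_0>0$ now give $q_0\to1$.

By (4), $-\varphi'(r)/(\lambda\Psi'(r))$ is the $p$-weighted mean of $\varphi$ over $[0,r]$. For $r\le\rho$ it lies between the mean over $[0,\rho]$ and $1$. The mean over $[0,\rho]$ tends to $1$ by dominated convergence, since $p$ is integrable. Hence
$$1-\varphi(\rho)\sim\lambda\Psi(\rho),\qquad\varphi(\rho)=|\varphi'(\rho)|/q_0\sim\lambda\Psi(\rho).$$
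Thus $\varphi(\rho)\to\frac12$ and $\lambda\Psi(\rho)\to\frac12$. Since $\rho=d/2-\frac12+o(1)$, formula (2) follows.

For general $M$, concavity gives $\Phi_0\ge1-2\rho/d=1/(q_0d)$. Also $q_0^2\le\lambda+Mq_0$, so $q_0\le\sqrt\lambda+M$. By Lemma 2(a),
$$\Phi_0\ge\big[\sqrt{8n}\,(1+M/\sqrt\lambda)\big]^{-1}.$$
By scaling, $\Phi_0$ depends only on $n$ and $M/\sqrt\lambda$. We have shown that it tends to $\frac14$ as $M/\sqrt\lambda\to\infty$. The uniform lower bound follows. ∎

**Lemma 4.** Let $k=19n/\gamma_n$ and $0<\varepsilon\le1/k$. Then $Y=\Phi+\varepsilon$ satisfies
$$\mathcal N[Y]\le2(-\lambda+k\omega\varepsilon)Y-\omega\varepsilon\qquad\text{in }B_{d/2}.$$

*Proof.* By Lemma 2(a),
$$2(\lambda+\omega)\varepsilon+\omega\varepsilon\le19n\,\omega\varepsilon=\gamma_nk\omega\varepsilon .$$
If $Y\ge\Phi_0/2$, this is at most $2k\omega\varepsilon Y$. If $Y<\Phi_0/2$, then $r>\rho$, and it is at most $\omega\Phi_0\le2\omega(\Phi_0-Y)^2/Y$. In both cases Lemma 1 gives the result. ∎

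## 3. Proof of Theorem 1

Replacing $u$ by $u-g$, we may assume $g=0$. Fix $\delta>0$ and replace $f$ by $f+\delta$, so that $f>0$ and $Lu<f$.

We use only one geometric fact.

**(G)** *Let $s<t\le T$, and let $u>0$ at $(x,t),(y,t)\in\overline Q$. Then both points lie in $\widetilde Q$, and $|x-y|<D(t)$.*

Indeed, neither point lies in $\Gamma$. So for some $h>0$, the balls $B_h(x)$ and $B_h(y)$ lie in $\Omega_\tau$ for all $\tau<t$ close to $t$. Hence $|x-y|+2h\le D(\tau)\le D(t)$.

**Step 1: the barrier.** Take a partition $s<t_0<t_1<\dots<t_N=T$ and put $d_j=D(t_j)$. On $[t_{j-1},t_j]$ let $\lambda=\lambda_*(d_j)$, and let $\omega$ and $\Phi_j$ be the corresponding objects from §2. Define continuous, piecewise $C^1$ functions $a,\varepsilon$ by
$$a'=(-\lambda+k\omega\varepsilon)a+2kf,\qquad \varepsilon'=-\omega\varepsilon+\frac{4f}a(1-k\varepsilon),$$
$$a(t_0)=\sqrt k\,(m(t_0)+\delta),\qquad\varepsilon(t_0)=1/k.$$
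We have $\varepsilon'<0$ at $\varepsilon=1/k$, and $\varepsilon'>0$ at $\varepsilon=0$. So $0<\varepsilon\le1/k$. The first equation then keeps $a$ bounded and bounded away from zero. The solution therefore exists on $[t_0,T]$.

For $t\in[t_{j-1},t_j]$ and $|z|\le d_j/2$, set
$$W_j(z,t)=a(t)^2\big(\Phi_j(z)+\varepsilon(t)\big).$$
This function is positive and concave in $z$. With $Y=\Phi_j+\varepsilon\ge\varepsilon$, Lemma 4 gives
$$\partial_tW_j=a^2\big[2(-\lambda+k\omega\varepsilon)Y-\omega\varepsilon\big]+4af\,(kY+1-k\varepsilon)\ge\mathcal N[W_j]+4af. \tag{6}$$

**Step 2: comparison.** We prove by induction on $j$ that
$$u^+(x,t)\,u^+(y,t)<W_j\Big(\frac{x-y}2,t\Big) \tag{7}$$
on the compact set
$$\mathcal K_j=\{(x,y,t):(x,t),(y,t)\in\overline Q,\ t_{j-1}\le t\le t_j,\ |x-y|\le d_j\}.$$
For $j=1$, (7) holds at $t=t_0$, because $W_1\ge(m(t_0)+\delta)^2$ there. For $j>1$, it holds at $t=t_{j-1}$ by (G), the induction hypothesis and Lemma 2(c).

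Suppose (7) fails in $\mathcal K_j$. Choose a point of failure $(x,y,t)$ with $t$ minimal, so that $t>t_{j-1}$. By (G), every point of $\mathcal K_j$ at time $t$ with positive product has a backward neighbourhood in $\mathcal K_j$. By continuity, the non-strict form of (7) holds up to and including time $t$, with equality at $(x,y,t)$. On the diagonal it gives $m(t)^2\le a^2(1+\varepsilon)\le2a^2$.

Write $W=W_j$ and $z=(x-y)/2$, and suppress $t$. Varying $x$ and $y$ separately gives
$$u(y)\nabla u(x)=\tfrac12\nabla W(z)=-u(x)\nabla u(y), \tag{8}$$
$$u(y)D^2u(x)\le\tfrac14D^2W(z)\le0,\qquad u(x)D^2u(y)\le\tfrac14D^2W(z)\le0.$$
Both Hessians of $u$ are therefore nonpositive. Since $A\ge I$, we have $\operatorname{tr}(AD^2u)\le\Delta u$ at both points. Thus
$$u_t<\Delta u+M|\nabla u|+f\qquad\text{at }x\text{ and at }y. \tag{9}$$

Next, $\xi\mapsto u(x+\xi)u(y-\xi)-W(z+\xi)$ has a local maximum at $\xi=0$. Taking its Laplacian and using (8),
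$$u(y)\Delta u(x)+u(x)\Delta u(y)\le\Delta W-\frac{|\nabla W|^2}{2W}. \tag{10}$$
Finally, left differentiation in time gives $W_t\le u(y)u_t(x)+u(x)u_t(y)$. Combining this with (8)–(10),
$$W_t<\mathcal N[W]+f\,\big(u(x)+u(y)\big)\le\mathcal N[W]+2\sqrt2\,af.$$
This contradicts (6). So (7) holds, and in particular $m(T)\le\sqrt2\,a(T)$.

**Step 3: the amplitude.** The function $E=ae^{k\varepsilon}\ge a$ satisfies
$$E'=-\lambda E+e^{k\varepsilon}\big(2k+4k(1-k\varepsilon)\big)f\le-\lambda E+6ekf.$$
Therefore
$$m(T)\le6\sqrt2\,ek\Big((m(t_0)+\delta)\,e^{-\int_{t_0}^T\lambda}+\int_{t_0}^Te^{-\int_t^T\lambda}f(t)\,dt\Big).$$
Let the mesh of the partition tend to zero. Since $\lambda_*(D(\cdot))$ is monotone, $\int_t^T\lambda\to\Lambda(t,T)$ uniformly in $t$. Then let $\delta\to0$ and $t_0\downarrow s$. Compactness and the continuity of $u$ give $\limsup_{t_0\downarrow s}m(t_0)\le m(s)$. This proves (3). ∎

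## 4. Proof of Theorem 2

Each section will lie in the union of a ball of radius about $R$ and one spike reaching to radius about $R+\ell$. Its diameter is then at most about $2R+\ell$. The spike visits all directions in rapid succession, and a large radial diffusivity restores the solution near the edge of the ball at each visit. We realize this by an explicit subsolution.

Write $x=r\theta$ with $|\theta|=1$. The auxiliary parameters below are smooth positive functions of $t$, chosen in the order in which they appear. Each smallness or largeness requirement is uniform on bounded time intervals, so it can be met on all of $[0,\infty)$. A small parameter can also be taken nonincreasing with small derivative: use $\int_t^\infty e^{-\tau}\epsilon(\tau)\,d\tau$ with $\epsilon$ smooth, positive, nonincreasing and small.

**Step 1: the core.** Choose a smooth nonincreasing $\lambda(t)>\lambda_*(D(t))$ with
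$$\int_0^\infty\big(\lambda(t)-\lambda_*(D(t))\big)dt<\infty.$$
For example, extend $D$ by $D(0)$ to negative times, average $\lambda_*(D)$ over $[t-1,t]$ with a smooth kernel, and add $e^{-t}$. Put
$$\varphi(r,t)=\varphi_{\lambda(t)}(r),\qquad\nu=\lambda+\gamma_n^{-1/2}\frac{|\lambda'|}\lambda+e^{-t},$$
$$\mathcal L_Av=v_t-\operatorname{tr}(AD^2v)+b\cdot\nabla v-\nu v.$$

Differentiating the Riccati equation in (4) with respect to $\lambda$ gives $\partial_\lambda q=(p\varphi^2)^{-1}\int_0^rp\varphi^2$. Since $\varphi\le1$, it follows that $\lambda\,\partial_\lambda q\le q/\varphi=(1/\varphi)_r$. Integrating in $r$,
$$0\le-\lambda\,\partial_\lambda\ln\varphi\le1/\varphi\le\gamma_n^{-1/2}\qquad(r\le\rho_\lambda).$$
With $b=M\theta$, we therefore have $\mathcal L_I\varphi\le-e^{-t}\varphi$ for $r\le\rho_{\lambda(t)}$. Since $\varphi_r(0,t)=0$, we can cut $b$ off smoothly in a thin neighbourhood of the axis and retain
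$$\mathcal L_I\varphi<0\qquad(r\le\rho_{\lambda(t)}). \tag{11}$$
This fixes $b$.

**Step 2: two radial profiles.** Since $d(\lambda(t))<D(t)$, we can choose $R(t)$ and $\ell(t)$ with
$$R<\rho_{\lambda(t)},\qquad\frac{\varphi(R,t)}{|\varphi_r(R,t)|}<\ell<D-2R.$$
For each $t$ the admissible values of $R$, and then of $\ell$, form a nonempty interval, and the conditions are open in all variables. A partition of unity therefore gives smooth choices.

Define
$$w(r,t)=\varphi(R,t)\,\frac{e^{-\alpha(r-R)}-e^{-\alpha\ell}}{1-e^{-\alpha\ell}}.$$
Then $w_r<0$, $w_{rr}>0$, $w=\varphi$ at $r=R$, and $w=0$ at $r=R+\ell$. As $\alpha\to0$, $w_r(R,t)\to-\varphi(R,t)/\ell>\varphi_r(R,t)$. Fix $\alpha(t)$ so small that $w_r>\varphi_r$ at $r=R$.

Choose $\delta(t)$ so small that $w_r>\varphi_r$ on $[R-\delta,R+3\delta]$ and
$$\delta<R,\qquad R+3\delta<\rho_{\lambda(t)},\qquad2\delta<\ell,\qquad2R+\ell+4\delta<D. \tag{12}$$
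Put $R_1=R+\ell+\delta$ and $\Sigma=\{R-\delta\le r\le R_1\}$. Choose a smooth $P(r,t)$ with
$$P=\varphi\ \text{ for }r\le R+2\delta,\qquad P_r<w_r\ \text{ on }\Sigma,\qquad P<0\ \text{ for }r\ge R+3\delta.$$
To obtain it, interpolate $P_r$ on $[R+2\delta,R+\frac52\delta]$ between $\varphi_r$ and a large negative number depending on $t$. On $\Sigma$, the difference $w-P$ is strictly increasing in $r$ and vanishes at $r=R$.

**Step 3: the schedule of spikes.** Cover $S^{n-1}$ by finitely many open caps $U_i$ of angular diameter at most $\pi/3$. For $n=1$ these are the two points of $S^0$. Let $\psi_i$ be a subordinate smooth partition of unity. Take disjoint open intervals $I_i\subset\mathbb R/\mathbb Z$ and functions $0\le e_i\in C_c^\infty(I_i)$ of integral $1$. Set
$$H(\theta,s)=1+\int_0^s\Big(1-\sum_i\psi_i(\theta)e_i(s')\Big)ds'.$$
Then $H$ is $1$-periodic in $s$, and $0\le H\le2$.

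Choose a smooth $V:S^{n-1}\times\mathbb R/\mathbb Z\to[0,1]$ that equals $0$ on the support of $\sum_i\psi_ie_i$ and equals $1$ outside $\bigcup_iU_i\times I_i$. Then:

- $H_s=1$ wherever $V>0$;
- for each $s$, the set $\{\theta:V(\theta,s)<1\}$ lies in a single cap.

Let $\chi(r,t)$ be smooth and nondecreasing in $r$, equal to $0$ for $r\le R+\delta$ and to $1$ for $r\ge R+2\delta$. On $\Sigma$ define
$$F=P-\varepsilon(t)\,\chi\,H(\theta,S(t)),\qquad G=w-V(\theta,S(t)),$$
with $\varepsilon$ and $S$ to be chosen. Note that
$$F\le P,\qquad G\le w,\qquad F_r\le P_r<w_r=G_r<0. \tag{13}$$

Where $V>0$,
$$\mathcal L_IF=\mathcal L_IP-\varepsilon S'\chi+O(\varepsilon+|\varepsilon'|),$$
with a constant that is locally bounded in $t$ and independent of $S$. By (11), we can choose $\varepsilon+|\varepsilon'|$ so small that this is negative for $r\le R+2\delta$ whenever $S'\ge0$. Then choose $S'$ so large that it is also negative for $r\ge R+2\delta$, where $\chi=1$. Since $F=\varphi$ for $r\le R+\delta$, we obtain
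$$\mathcal L_IF\le0\quad\text{wherever }r\le R+\delta\text{ or }V>0. \tag{14}$$
Because $G_{rr}=w_{rr}>0$, we can next choose $N(t)$ so large that
$$\mathcal L_{I+N\theta\otimes\theta}\,G=\mathcal L_IG-Nw_{rr}\le0\quad\text{on }\Sigma. \tag{15}$$

**Step 4: a regularized maximum.** Let $\sigma$ be smooth and zero on $(-\infty,-1]$. Require $\sigma''$ to be even, of integral $1$, positive on $(-1,1)$, and nondecreasing on $[-1,0]$. Then
$$\sigma(z)=z\ \ (z\ge1),\qquad0\le\sigma'\le1,\qquad\sigma\le z^++1,\qquad\sigma-z\sigma'\ge0.$$
On $[-1,0]$ we have $\sigma'(z)\le(1+z)\sigma''(z)$. By compactness and symmetry,
$$\sigma'\le C\sigma''\ \text{ for }z\le\tfrac12,\qquad1-\sigma'\le C\sigma''\ \text{ for }z\ge-\tfrac12. \tag{16}$$

Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $0$ for $z\le-\frac12$ and to $1$ for $z\ge\frac12$. For a small nonincreasing $\eta(t)$, define on $\Sigma$
$$z=\frac{G-F}\eta,\qquad v=F+\eta\,\sigma(z),\qquad A=I+N\zeta(z)\,\theta\otimes\theta.$$
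At $r=R-\delta$ we have $G-F\le w-P<0$, so $z<-1$ there for small $\eta$. We may therefore extend by $v=\varphi$ and $A=I$ to $r\le R-\delta$, where (11) applies.

Where $r\ge R+\delta$ and $V=0$, we have $G-F\ge(w-P)(R+\delta,t)>0$. So $z>1$ there for small $\eta$. Hence (14) applies at every point with $z\le1$.

On $\Sigma$, the chain rule gives
$$\mathcal L_Av=(1-\sigma')\mathcal L_AF+\sigma'\mathcal L_AG-\frac{\sigma''}\eta\,A\nabla(G-F)\cdot\nabla(G-F)+(\eta'-\nu\eta)(\sigma-z\sigma').$$
The last term is nonpositive. The first term is nonpositive for $z\le-\frac12$ by (14). The second is nonpositive for $z\ge\frac12$ by (15). In the remaining ranges, (16) bounds each of them by $C(t)\sigma''$, where $C(t)$ is locally bounded and independent of $\eta$. Using $A\ge I$ and (13),
$$\mathcal L_Av\le\sigma''(z)\Big(2C(t)-\frac{(w_r-P_r)^2}\eta\Big)\le0$$
for small $\eta$.

**Step 5: the domain and the solution.** Both $F$ and $G$ are negative at $r=R_1$. They are also negative where $r\ge R+3\delta$ and $V=1$, since there $G\le\varphi(R,t)-1$. As $v\le\max(F,G)+\eta$, we have $v<0$ on these sets for small $\eta$. Let
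$$Q=\{t>0,\ r<R_1,\ v>0\}.$$
Each $\Omega_t$ lies in $B_{R+3\delta}\cup\{r\theta:r<R_1,\ \theta\in U_i\}$ for a single $i$. The sector has diameter at most $R_1$. By (12),
$$\operatorname{diam}\Omega_t\le R_1+R+3\delta<D(t).$$

By (13), $v_r<0$ for $r>0$. Hence $\Omega_t$ is star-shaped, with a radial function that is smooth in $(\theta,t)$. A smooth time-preserving change of variables maps $Q$ onto a cylinder. The coefficients are smooth and uniformly parabolic on bounded time intervals. The classical solvability of the first boundary value problem [F, Chapter 3] gives a solution of $Lu=0$ with $u(\cdot,0)=v(\cdot,0)$ and zero lateral values.

Then $m(0)=1$, and the maximum principle gives $u\ge e^{-\int_0^t\nu}\,v$. Since $v(0,t)=1$,
$$m(t)\ge e^{-\int_0^t\nu}\ge c\,\lambda_*(D(t))^{\gamma_n^{-1/2}}e^{-\Lambda(0,t)}.$$

If $D\equiv d$ and $\mu>\lambda_*(d)$, take instead a constant $\lambda\in(\lambda_*(d),\mu)$ and $\nu=\mu$. Then (11) holds again. All auxiliary parameters can be taken constant, with $S$ linear. The functions $v,A,b$ and the set $Q$ are then periodic, and $m(t)\ge e^{-\mu t}$. ∎

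## 5. Proof of Theorem 3

Scale to $c_0=M=1$, so that $p(r)=r^{n-1}e^{-r}$. By (2), $p(D(t)/2)\le C_n\lambda_*(D(t))$ for large $t$.

**Step 1: a slowly growing radius.** For integers $j\ge j_0$, with $j_0\ge\max(5,n)$ large, put
$$t_j=\inf\{t\ge0:D(t)\ge2j+2\},\qquad T_j=t_j+j^3.$$
Then $T_{j+1}-T_j\ge3j^2$. Choose a smooth nondecreasing $R$ with $R(T_j)=j$ and
$$R'\le\frac2{3j^2}\le R^{-2}\quad\text{on }[T_j,T_{j+1}].$$
On this interval $2R\le2j+2\le D$. Since $D\ge2j_0+2$ after $t_{j_0}$, we can extend $R$ to $[0,T_{j_0}]$ as a smooth, positive, nondecreasing function with $2R\le D$.

For every $t$,
$$\big|[T_j,T_{j+1}]\cap[0,t]\big|\le\big|[t_j,t_{j+1}]\cap[0,t]\big|+7j^2.$$
On $[T_j,T_{j+1}]$ we have $p(R)\le p(j)$. On $(t_j,t_{j+1})$ we have $j+1\le D/2<j+2$, so $p(j)\le e^2p(D/2)$. Since $\sum_jj^2p(j)<\infty$, summation gives
$$\int_{T_{j_0}}^tp(R(\tau))\,d\tau\le C+C_n\Lambda(0,t). \tag{17}$$

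**Step 2: a subsolution.** Fix a smooth $b$ with $|b|\le1$ and $b=x/|x|$ for $|x|\ge1$. For large $r=|x|$ let
$$Z=e^{\psi},\qquad\psi(r)=r-(n-1)\ln r+\frac{n+1}r.$$
Then
$$\Delta Z-b\cdot\nabla Z=\Big(\psi''-\frac{n+1}{r^2}\psi'\Big)Z=\big(-2r^{-2}+O(r^{-3})\big)Z.$$
Choose $r_0=r_0(n)\ge1$ so that, for $r\ge r_0$, this is at most $-Z/r^2$ and $0<\psi'<1$. Extend $Z$ to $[0,r_0]$ as a smooth, positive, nondecreasing function that is constant near $0$. Take $j_0$ so large that $Z(j_0)\ge2Z(r_0)$.

For $t\ge T_{j_0}$ and $r\le R(t)$ put $w=1-Z(r)/Z(R(t))$. Since $0\le R'\le R^{-2}$,
$$Lw\le\frac{R^{-2}Z+\Delta Z-b\cdot\nabla Z}{Z(R)}\le\frac{C_n\mathbf 1_{\{r\le r_0\}}}{Z(R)}\le2C_n\,p(R)\,w.$$
The last step uses $w\ge\frac12$ for $r\le r_0$, and $1/Z(R)\le p(R)$. Thus
$$\underline u=w\,\exp\Big(-2C_n\int_{T_{j_0}}^tp(R)\,d\tau\Big)$$
is a subsolution vanishing on the lateral boundary.

Let $u$ be the classical solution in $\{|x|<R(t)\}$ with zero lateral data and smooth, compactly supported, nonnegative, nonzero initial data. By the strong maximum principle and Hopf's lemma, $u>0$ inside and $u\ge c\,\underline u$ at time $T_{j_0}$ for some $c>0$. By comparison this inequality persists for later times. Evaluating at $x=0$ and using (17) gives $m(t)\ge c\,e^{-C_n\Lambda(0,t)}$ for $t\ge T_{j_0}$, with new constants. Decreasing $c$ covers $[0,T_{j_0}]$. ∎
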